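# Causal continuity and particle production in Morse spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morse spacetimes are the standard models of topology change. Borde and Sorkin conjectured that their causal continuity is decided by the Morse indices. Sorkin conjectured that causal continuity rules out the infinite particle production found on the trousers spacetime. We determine exactly which Morse spacetimes are causally continuous, in every dimension and for arbitrary smooth data. The criterion is an explicit inequality between the opening angle of the light cones and the Hessian eigenvalues. We then disprove Sorkin's conjecture: the standard causally continuous topology change in 3+1 dimensions produces infinitely many particles from every Hadamard state, whatever happens at the singular point.

## 1. Introduction

Let $(\mathcal M,h)$ be a compact Riemannian $n$-manifold and let $\zeta>1$. Let $f:\mathcal M\to[0,1]$ be a Morse function with $\partial\mathcal M=f^{-1}\{0,1\}$ and no critical points on the boundary. The *Morse spacetime* $M$ is the interior of $\mathcal M$ minus the critical points, with the Lorentzian metric
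$$g=|df|_h^2\,h-\zeta\,df\otimes df,$$
time-oriented so that $f$ increases [LS].

It is *past reflecting* if $y\in\overline{I^+(x)}$ implies $x\in\overline{I^-(y)}$, and *future reflecting* if the converse holds. Since $f$ is a time function, $M$ is *causally continuous* exactly when it has both properties [HS].

Two conjectures have organized the subject; see [DS, GH].

* **Borde–Sorkin.** $M$ is causally continuous if and only if no critical point has index $1$ or $n-1$.
* **Sorkin.** A quantum field on $M$ undergoes infinite energy or particle production if and only if $M$ is causally discontinuous.

### Previous results

Dowker, Garcia and Surya [DGS] proved that index $1$ or $n-1$ forces discontinuity. For the other saddles, all results assume a chart in which $h$ is Euclidean and $f=\text{const}+\frac12\sum a_iz_i^2$.

* Borde, Dowker, Garcia, Sorkin and Surya [BDGSS] proved continuity when all $|a_i|$ are equal.
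* García-Heveling [GH] proved continuity when all ratios $|a_i/a_j|$ are less than $\zeta$ and at most $8/5$. He conjectured that the first bound is sharp.
* Dahinden and Jin [DJ] gave a counterexample to the Borde–Sorkin conjecture, with $\zeta=2$ and eigenvalues $(-b,-1,1,1)$, for $b=8$ and for large $b$. They left open the optimal $b$ and, in particular, the case of non-flat $h$.

The evidence for Sorkin's conjecture comes from 1+1 dimensions, beginning with the massless scalar field on the trousers [AD]. The 3+1 dimensional saddle of index 2 was proposed as the test case in [BDJS].

### New results

Put
$$s=\sqrt{1-1/\zeta},\qquad c=1/\sqrt\zeta .$$
A *saddle* is a critical point $o$ of index $k\ne0,n$. Let
$$a_1\le\dots\le a_k<0<a_{k+1}\le\dots\le a_n$$
be the eigenvalues of its Hessian with respect to $h$, and put $\bar a_{ij}=(a_i+a_j)/2$. Define $\sigma_-(o)$ as the largest of the numbers
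$$\frac{a_{k-1}-a_k}{a_{k-1}+a_k}\qquad\text{and}\qquad \min_l\frac{|a_l-\bar a_{ij}|}{|\bar a_{ij}|}\quad(i\le k<j,\ \ \bar a_{ij}\le a_k). \tag{1}$$
The first number is taken to be $1$ if $k=1$. Define $\sigma_+(o)$ in the same way from $-f$.

**Theorem A.** *A Morse spacetime is causally continuous if and only if*
$$s>\max\{\sigma_-(o),\sigma_+(o)\}\quad\text{at every saddle }o.$$
*More precisely, it is past reflecting if and only if $s>\sigma_-(o)$ at every saddle, and dually.*

Only the eigenvalues matter, even at the threshold. This answers the question of [DJ] about non-flat $h$.

**Corollary.** *Let $\kappa=(1+s)/(1-s)=(\sqrt\zeta+\sqrt{\zeta-1})^2$.*

1. *If $n=4$, then $M$ is causally continuous if and only if every saddle has index 2 and satisfies $a_1/a_2<\kappa$ and $a_4/a_3<\kappa$. For $b\ge1$, the family of [DJ] is discontinuous exactly when $b\ge3+2\sqrt2$.*
2. *In any dimension, suppose no index is $1$ or $n-1$. Then there is a finite $\zeta_*\ge1$ such that $M$ is causally continuous exactly for $\zeta>\zeta_*$. It suffices that consecutive eigenvalues of equal sign differ by a factor less than $\kappa$.*
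3. *That sufficient condition is not necessary. The spectrum $(-b,-1,-1,a,a)$, with $b\ge1$ and $a>0$, gives continuity exactly when $(1-s)(b-a)<2$.*

Indeed, each $\bar a_{ij}$ in (1) lies between consecutive negative eigenvalues $a_l,a_{l+1}$, so it contributes at most $(a_l-a_{l+1})/(a_l+a_{l+1})$. This gives parts 1 and 2. Part 3 is a direct evaluation of (1).

For the second theorem, a *two-point function* is that of a state of the scalar field $\Box_g\phi=0$. In particular, it is a distribution on $M\times M$ solving the wave equation in each variable. We impose nothing at the critical points, so every propagation law there is allowed.

**Theorem B.** *Let $n=4$ and let $\zeta>1$ be arbitrary. Suppose that near a critical point $o$ the metric $h$ is Euclidean and $f=f(o)+\frac12(|y|^2-|x|^2)$, with $x,y\in\mathbb R^2$. Suppose a two-point function is Hadamard just before the level of $o$.*

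*Then just after that level it is not Hadamard, and its expected particle number is infinite relative to every Hadamard Fock vacuum. If the spacetime becomes ultrastatic before any further critical point, the expected energy there is infinite.*

A Morse spacetime whose saddles all have this form is causally continuous, by Theorem A or by [BDGSS, DGS]. So Sorkin's conjecture is false. We make no claim about other fields or other saddles.

Sections 2–4 prove Theorem A and do not rely on the barrier construction of [DJ]. Section 5 is independent and proves Theorem B.

## 2. Causal curves near a saddle

We use four standard facts [Mi]:

* the relation $\ll$ is open;
* $x\ll y\le z$ or $x\le y\ll z$ implies $x\ll z$ (push-up);
* an achronal causal curve is a null geodesic;
* local uniform limits of causal curves are causal.

### 2.1 Trajectories

Let $X=\nabla^hf$. A vector is future causal when its angle with $X$ is at most $\theta$, where $\sin\theta=s$ and $\cos\theta=c$. Put
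$$L(z,\dot z)=|\dot z-X|_h^2-s^2|X|_h^2 .$$
A *trajectory* is a locally Lipschitz curve with $L\le0$ almost everywhere. Nonconstant trajectories are causal, and they are timelike where $L<0$.

Conversely, a causal curve becomes a trajectory when parametrized so that $df(\dot z)=c^2|X|_h^2$. It then needs infinite time to reach a critical point. Along a null trajectory, $u=\dot z-X$ satisfies
$$u\perp\dot z,\qquad |u|_h=s|X|_h,\qquad|\dot z|_h=c|X|_h. \tag{2}$$

On causal curves $df(\dot z)\ge c|X|_h|\dot z|_h$. So the length of such a curve outside a fixed neighbourhood of the finite critical set is at most a constant times the increase of $f$. Hence:

$(*)$ *A causal curve along which $f$ increases little has uniformly small diameter.*

Fix a saddle $o$. Choose Morse coordinates with
$$o=0,\qquad h(0)=I,\qquad f=f(o)+\tfrac12\langle Az,z\rangle,\qquad A=\operatorname{diag}(a_l).$$
Write $z=z_-+z_+\in E^-\oplus E^+$ for the splitting into the negative and positive subspaces of $A$. Cut off $h-I$ at a small radius $R$ to obtain a metric on $\mathbb R^n$, the *local model*. By $(*)$, the relation $\ll$ between points close to $0$ is the same in the local model as in $M$. The *flat model* is the case $h=I$.

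Put $S=h^{-1/2}$. The trajectories of the local model are exactly the solutions of
$$\dot z=S(z)\,(I+\Delta(t))\,S(z)\,Az, \tag{3}$$
where the *control* $\Delta$ is a measurable matrix function with $\|\Delta\|\le s$. The difference $v=z-z'$ of two solutions with the same control satisfies
$$|\dot v-Av|\le s|Av|+C\min(|z|+|z'|,R)\,|v|. \tag{4}$$
Fix $R$ so small that the right side is at most $s'|Av|$, with $s'<1$.

**Lemma 1.** *There are $C,\nu>0$ such that the following hold for every control.*

*(a) The difference $v$ of two solutions on $[t_0,t_1]$, and in particular each solution, satisfies*
$$|v(t)|\le C\big(e^{-\nu(t-t_0)}|v_-(t_0)|+e^{-\nu(t_1-t)}|v_+(t_1)|\big).$$

*(b) There is a unique solution with prescribed $z_-(t_0)$ and $z_+(t_1)$. There is a unique bounded solution on $(-\infty,t_1]$ with prescribed $z_+(t_1)$, and dually on $[t_0,\infty)$.*

*Proof.* (a) We have $\frac d{dt}\langle Av,v\rangle\ge2(1-s')|Av|^2$. Fix $\tau\in[t_0,t_1]$ and put $\omega=e^{-2\nu|t-\tau|}$. For small $\nu$, the derivative of $\omega\langle Av,v\rangle$ is at least a positive constant times $\omega|v|^2$. Hence
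$$\int\omega|v|^2\le C\big(\omega(t_0)|v_-(t_0)|^2+\omega(t_1)|v_+(t_1)|^2\big).$$
The derivatives of $\omega|v_\mp|^2$ are $O(\omega|v|^2)$. Integrating them over $[t_0,\tau]$ and $[\tau,t_1]$ respectively gives the bound at $\tau$.

(b) Fix $z_-(t_0)$. By (a), the continuous map $z_+(t_0)\mapsto z_+(t_1)$ is injective with closed image. By invariance of domain it is onto. For the half-line, take $z_-(t_0)=0$ and let $t_0\to-\infty$. Convergence and uniqueness follow from (a). ∎

Let $F$ be the set of nonzero endpoints $z(0)$ of bounded trajectories on $(-\infty,0]$. Define $P$ dually, using $[0,\infty)$. These are the causal future and past of $0$. The trajectories defining $F$ satisfy
$$|z(t)|\le Ce^{-\nu(\tau-t)}|z_+(\tau)|\qquad(t\le\tau\le0). \tag{5}$$
Locally uniform limits of trajectories are trajectories, since $L$ is convex in $\dot z$. So $F\cap\{z_+=\beta\}$ is compact and nonempty for each $\beta\in E^+\setminus0$.

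The next lemma extends Claim 2 of [DGS].

**Lemma 2.** *Let $x'\ll x\in P$.*

*(a) If $y\in F$ and $y\ll y'$, then $x'\ll y'$.*

*(b) $I^+(x')$ contains a gradient half-line converging to $0$.*

*Proof.* Let $x(t)$, $t\ge0$, and $y(t)$, $t\le0$, be the defining trajectories.

(a) Use the control of $x(t)$ on $[0,T]$ and that of $y(t-2T)$ on $[T,2T]$. Solve (3) with $z_-(0)=x_-$ and $z_+(2T)=y_+$. Then $z(T)$ is bounded as $T\to\infty$. Lemma 1(a), applied on each half, gives $z(0)\to x$ and $z(2T)\to y$. So $x'\ll z(0)\le z(2T)\ll y'$ for large $T$.

(b) Use the control of $x(t)$ on $[0,T]$ and the zero control afterwards. The bounded solution with $z_-(0)=x_-$ again has $z(0)\to x$. ∎

### 2.2 Null geodesics

Let $H(z,p)=p(X)+s|X|_h|p|_h$. The set $\{H=0,\ p\ne0\}$ is one half of the bundle of null covectors. So null geodesics, parametrized as trajectories, are the projections of the Hamiltonian orbits in this set.

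Along such an orbit put
$$w=\frac{|p|_h}{s|X|_h},\qquad m=-\frac{\dot w}{2w}.$$
The Legendre transform of $wL/2$ is $p(X)+|p|_h^2/(2w)+ws^2|X|_h^2/2$. Its minimum over $w>0$ is $H$, attained at the value above. Therefore *the geodesic solves the Euler–Lagrange equations of $w(t)L$.*

In the flat model, where we write $L_0$ for $L$, these equations are $\dot u=2mu-Au-s^2A^2z$. Equivalently,
$$\frac d{dt}(w\dot z_l)=w\,(c^2a_l^2-2ma_l)\,z_l . \tag{6}$$
Differentiating $|u|^2=s^2|Az|^2$ gives $2m|u|^2=c^2\langle Au,u\rangle+s^2\langle A\dot z,\dot z\rangle$. By (2), this says
$$2m=c^2\operatorname{tr}_\Pi A,\qquad \Pi=\operatorname{span}(\dot z,u)=\operatorname{span}(\dot z,Az), \tag{7}$$
where $\operatorname{tr}_\Pi A$ is the trace of the quadratic form $A$ restricted to $\Pi$.

We will also use the identity
$$(a-c^2\bar a)^2-s^2a^2=c^2\big((a-\bar a)^2-s^2\bar a^2\big). \tag{8}$$

### 2.3 Reduction of Theorem A

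Sections 3 and 4 prove the following two statements in the local model.

**Proposition 3.** *If $s\le\sigma_-(o)$, then for all small $r>0$ there is $y\in F$ with $|y|=O(r)$ and $re_k\not\ll y$.*

**Proposition 4.** *If $s>\sigma_-(o)$, $x'\ll x\in P$ and $y\in F$, then $x'\ll y$.*

*Proof of Theorem A.* By time reversal it suffices to treat past reflectivity. Near $0$, the ray $\mathbb R_+e_k$, traversed inwards, is future timelike.

Suppose $s\le\sigma_-(o)$. Take $y$ from Proposition 3 and put $x=re_k/2$. Since $x\ll re_k/4\in P$, Lemma 2(a) gives $y\in\overline{I^+(x)}$. But $I^+(re_k)$ is a neighbourhood of $x$ disjoint from $I^-(y)$. So $M$ is not past reflecting.

Suppose instead that $s>\sigma_-$ at every saddle. Let $y\in\overline{I^+(x)}$ and $x'\ll x$. Take causal curves from $x$ to points tending to $y$, parametrized by $f$. By $(*)$ they subconverge to a curve $\gamma$ in $\mathcal M$ from $x$ to $y$. This curve is causal except at finitely many saddles.

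The property $x'\ll\gamma(t)$ propagates along the causal arcs by push-up. It also propagates through each saddle. To see this, take $\gamma(t_-)\in P$ and $\gamma(t_+)\in F$ close to the saddle. Choose $x''$ close to $\gamma(t_-)$ with $x'\ll x''\ll\gamma(t_-)$, and apply Proposition 4.

Hence $x'\ll y$. Letting $x'\to x$ gives $x\in\overline{I^-(y)}$. ∎

## 3. Discontinuity: proof of Proposition 3

Both terms of (1) are handled by one inequality, a form of the completion-of-squares argument of robust control theory. On an interval $[t_0,t_1]$ put
$$\varepsilon(t)=r\big(e^{-\nu(t-t_0)}+e^{-\nu(t_1-t)}\big).$$
All constants below are independent of $r$ and of the interval.

**Lemma 5.** *Suppose $|a_l-\mu|\ge s|a_l|$ for all $l$. Put $B=A-\mu I$ and $Q(v)=\langle Bv,v\rangle$. Let $\varphi$ be a Lipschitz curve with*
$$\int_{t_0}^{t_1}\big(|\dot\varphi-B\varphi|^2-s^2|A\varphi|^2\big)\le C_0\int_{t_0}^{t_1}\varepsilon\,(|\varphi|^2+|\dot\varphi|^2)+C_0r|\varphi(t_0)|^2 .$$
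*Then, for small $r$,*
$$Q(\varphi(t_0))-Q(\varphi(t_1))\le Cr\big(|\varphi(t_0)|^2+|\varphi(t_1)|^2\big).$$

*Proof.* Since $|B\varphi|\ge s|A\varphi|$, the integrand on the left is at least $|\dot\varphi|^2-\frac d{dt}Q(\varphi)$.

For $i=0,1$ we have $|\varphi(t)|^2\le2|\varphi(t_i)|^2+2|t-t_i|\int|\dot\varphi|^2$. So the right side is at most
$$Cr\Big(|\varphi(t_0)|^2+|\varphi(t_1)|^2+\int|\dot\varphi|^2\Big).$$
For small $r$ the last term is absorbed. ∎

### Case 1: $k=1$, or $s\le(a_{k-1}-a_k)/(a_{k-1}+a_k)$

Put $\mu=(1+s)a_k$. It satisfies the hypothesis of Lemma 5. The form $Q$ is negative definite on $\operatorname{span}(e_1,\dots,e_{k-1})$ and positive definite on $\operatorname{span}(e_k,\dots,e_n)$.

Let $y$ minimize the coordinate $z_k$ on $F\cap\{z_+=re_n\}$. By (5), $|y|=O(r)$. Suppose a trajectory $z$ on $[t_0,t_1]$ joins $re_k$ to $y$. Extend its control by $0$ for $t<t_0$.

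For $\tau\in[t_0,t_1]$, let $\gamma^\tau$ be the solution with this control that is bounded in the past and has $\gamma^\tau_+(\tau)=z_+(\tau)$. By Lemma 1, the number $z_k(\tau)-\gamma_k^\tau(\tau)$ is continuous in $\tau$. At $t_0$ it equals $r$, because $\gamma^{t_0}=0$. At $t_1$ it is at most $0$, by the choice of $y$.

Choose $\tau$ where it vanishes, and put $v=z-\gamma^\tau$. Then $v(\tau)\in\operatorname{span}(e_1,\dots,e_{k-1})$.

The point $\gamma^\tau(t_0)$ has size $O(r)$ and lies on the local unstable manifold of $X$, which is tangent to $E^+$. So $v(t_0)\in re_k+E^++O(r^2)$. Thus there is a constant $c_1>0$ with
$$Q(v(t_0))\ge c_1|v(t_0)|^2>0,\qquad Q(v(\tau))\le-c_1|v(\tau)|^2 .$$

On $[t_0,\tau]$, Lemma 1 gives $|z|+|\gamma^\tau|\le C\varepsilon$. By (4), the curve $\varphi=e^{-\mu t}v$ satisfies
$$|\dot\varphi-B\varphi|\le s|A\varphi|+C\varepsilon|\varphi|.$$
Lemma 5 on $[t_0,\tau]$ now gives a contradiction for small $r$.

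### Case 2: some $\bar a=\bar a_{ij}\le a_k$, with $i\le k<j$, has $|a_l-\bar a|\ge s|\bar a|$ for all $l$

Put $\mu=c^2\bar a$. By (8) it satisfies the hypothesis of Lemma 5. Also $a_k\ge(1-s)\bar a>\mu$.

*Claim.* After decreasing $\nu$, there is a null geodesic trajectory $\gamma$ on $(-\infty,0]$ with
$$|\gamma(t)|+|m(t)-\mu|\le Ce^{\nu t}.$$

First consider the flat model. On the plane $\operatorname{span}(e_i,e_j)$, the linear field $c\operatorname{Rot}_\theta Az$ generates null trajectories. They are geodesics, because the plane is the fixed set of an isometry and hence a totally geodesic Lorentzian surface. The field has negative determinant, so it has an orbit $e^{\lambda t}y_0$ with $\lambda>0$. By (7), this orbit has $m=\mu$.

For general $h$, use the variables $\varrho=|z|$, $\hat z=z/|z|$ and $\hat p=p/|p|$. We have $H(z,p)=\varrho|p|H_\varrho(\hat z,\hat p)$, where $H_\varrho$ is built from the metric $h(\varrho\,\cdot)$. So Hamilton's equations induce a vector field on the smooth hypersurface $\{H_\varrho=0\}$. This field and the function $m$ extend smoothly across $\varrho=0$, where they agree with those of the flat model.

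The flat orbit gives an equilibrium at $\varrho=0$. There $d\varrho$ is a left eigenvector of the linearization, with eigenvalue $\lambda>0$. So $d\varrho$ does not vanish on the unstable subspace, and the strong unstable manifold contains a point with $\varrho>0$. Its backward orbit converges exponentially to the equilibrium. This proves the claim.

Choose $t_1$ with $e^{\nu t_1}=r^2$ and put $y=\gamma(t_1)\in F$. Suppose a trajectory $z$ on $[t_0,t_1]$ joins $re_k$ to $y$. Put $v=z-\gamma$ and $\varphi=\sqrt w\,v$, where $w$ is the weight of $\gamma$. Then
$$v(t_1)=0,\qquad v(t_0)=re_k+O(r^2).$$
Each of $z,\dot z,\gamma,\dot\gamma$ and $m-\mu$ is $O(\varepsilon)$.

The function $L-L_0$ vanishes to third order at $(0,0)$. Taylor's formula about $\gamma$, together with the Euler–Lagrange equations, therefore gives
$$0\ge wL(z,\dot z)=\frac d{dt}\big(w\,\partial_{\dot z}L(\gamma,\dot\gamma)\cdot v\big)+|\dot\varphi-B\varphi|^2-s^2|A\varphi|^2+O(\varepsilon)(|\varphi|^2+|\dot\varphi|^2).$$
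The total derivative integrates to $O(w|\gamma||v|)(t_0)=O(r)|\varphi(t_0)|^2$. So Lemma 5 applies and gives $Q(v(t_0))\le Cr^3$.

But $Q(v(t_0))=(a_k-\mu)r^2+O(r^3)$ and $a_k>\mu$. This is a contradiction for small $r$, and Proposition 3 is proved. ∎

## 4. Continuity: proof of Proposition 4

Assume $s>\sigma_-(o)$, so that $k\ge2$. Steps 1–3 take place in the flat model. There, dilations and orthogonal maps commuting with $A$ preserve $\ll$.

Write $v\rightsquigarrow v'$ if $v\ll rv'$ for some $r>0$. This relation is open and transitive, and it depends only on the two rays. Put
$$G=\{v:e_k\rightsquigarrow v\}.$$
The main task is to show $F\subset G$.

### Step 1. Elementary connections

An eigenvector $e$ of $A$ spans a timelike ray, so $e\rightsquigarrow e$.

For $v\ne0$, let $v^{\rm bot}$ and $v^{\rm top}$ be its nonzero eigencomponents with the lowest and highest eigenvalue. They give the limiting directions of the timelike curve $e^{tA}v$. By openness,
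$$v^{\rm bot}\rightsquigarrow v\rightsquigarrow v^{\rm top}.$$
If $e'$ is an eigenvector with a larger eigenvalue than $e$, it follows that $e\rightsquigarrow e+\epsilon e'\rightsquigarrow e'$ for small $\epsilon>0$.

Next we use the planar spirals of [GH, DJ]. On $\operatorname{span}(e_{k-1},e_k)$, the field $\operatorname{Rot}_\vartheta Az$ is timelike for $0<\vartheta<\theta$. Its eigenvalues are non-real when
$$\sin\vartheta>\frac{a_{k-1}-a_k}{a_{k-1}+a_k}.$$
Such a $\vartheta$ exists by hypothesis, and then each nonzero orbit meets every ray of the plane. So any two nonzero vectors of this plane are related by $\rightsquigarrow$. The same holds in any plane inside an eigenspace.

These observations give:

* $v\rightsquigarrow e_k$ for every $v\in E^-\setminus0$;
* $G$ contains $e_{k-1}$, $e_k$ and $E^+\setminus0$;
* $G$ is invariant under all orthogonal maps commuting with $A$.

### Step 2. If $F\not\subset G$, then $F\setminus G$ contains a radial null geodesic

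Suppose $K=F\setminus G$ is nonempty. By Lemma 2(a), $I^+(F)\subset G$, so $K$ is achronal. By push-up, a bounded trajectory on $(-\infty,0]$ that ends in $K$ lies entirely in $K$. It is therefore a null geodesic.

Call such trajectories *generators*. Call an index $l$ *active* for a generator $z$ if $z_l\not\equiv0$.

*An active coordinate has no zero at any $t_*<0$.* Otherwise, reversing the sign of $z_l$ for $t<t_*$ gives another generator. The two geodesics agree on $[t_*,0]$, hence everywhere. So $z_l=0$ for $t<t_*$, and $z_l\equiv0$ by (6).

Choose a generator $z$ with the fewest active indices. There are at least two, because the coordinate axes are timelike. Their eigenvalues are distinct. Otherwise, a rotation of two active coordinates with equal eigenvalues would make one of them vanish at $t=-1$, and hence identically. After reflections, we may assume that the active coordinates are positive for $t<0$.

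Let $i<j$ be the two largest active indices. The plane $\Pi$ in (7) lies in the span of the active axes. So $\operatorname{tr}_\Pi A$ is a combination of the active eigenvalues with weights in $[0,1]$ summing to $2$. Hence
$$2m\le c^2(a_i+a_j),\quad\text{with equality only if }\Pi=\operatorname{span}(e_i,e_j).$$
By (6), the Wronskian $W=w(\dot z_jz_i-\dot z_iz_j)$ satisfies
$$\dot W=w\,(a_j-a_i)\big(c^2(a_i+a_j)-2m\big)z_iz_j\ \ge 0. \tag{9}$$
Thus $W$ has constant sign near $-\infty$. So $z_j/z_i$ has a limit in $[0,\infty]$ as $t\to-\infty$.

By (5), the curves $z(\tau+\cdot)/|z(\tau)|$ subconverge, as $\tau\to-\infty$, to a nonzero bounded trajectory $\tilde z$. It is a generator because $G$ is open. By minimality it has the same active indices as $z$.

The ratio $\tilde z_j/\tilde z_i$ is constant, so the Wronskian of $\tilde z$ vanishes. By (9), its plane $\Pi$ is $\operatorname{span}(e_i,e_j)$. Since $A\tilde z\in\Pi$, the curve $\tilde z$ runs along a ray of this plane:
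$$\tilde z=e^{\lambda t}y,\qquad\lambda>0,\qquad m=c^2\bar a_{ij}.$$
Finally, $y_+\ne0$ by (5), and $y\notin E^+$ by Step 1. So $i\le k<j$.

### Step 3. The radial geodesic cannot lie in $K$

We may take $w=e^{-2mt}$. Let $l\ne i,j$. For a piecewise smooth function $\xi$ on $[-T,0]$ with $\xi(0)=0$, put
$$\ell(\xi)=(\dot\xi-a_l\xi)^2-s^2a_l^2\xi^2 .$$

*Claim.* If $\int_{-T}^0w\,\ell(\xi)<0$, then $\tilde z(-T)+\epsilon\xi(-T)e_l\ll y$ for small $\epsilon>0$.

Write the integral as $-Tb$, with $b>0$. Define a vector function $\eta$ parallel to $u=\dot{\tilde z}-A\tilde z$ by
$$2w\langle u,\eta\rangle(t)=-\int_{-T}^t\big(w\,\ell(\xi)+b\big).$$
It vanishes at both ends. For $z^\epsilon=\tilde z+\epsilon\xi e_l+\epsilon^2\eta$, the Euler–Lagrange equations give
$$wL_0(z^\epsilon,\dot z^\epsilon)=\epsilon^2\Big(w\,\ell(\xi)+\frac d{dt}\,2w\langle u,\eta\rangle\Big)+O(\epsilon^4)=-b\epsilon^2+O(\epsilon^4).$$
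So $z^\epsilon$ is timelike, which proves the claim.

*Suppose $\bar a_{ij}\le a_k$.* By hypothesis, some $l$ has $|a_l-\bar a_{ij}|<s|\bar a_{ij}|$. This $l$ differs from $i$ and $j$, since $(a_j-a_i)/2>|\bar a_{ij}|$. For $\xi=e^{mt}\sin(\pi t/T)$,
$$\int_{-T}^0 w\,\ell(\xi)=\frac T2\Big(\frac{\pi^2}{T^2}+(a_l-m)^2-s^2a_l^2\Big).$$
By (8), this is negative for large $T$. So $\tilde z(-T)\ll y$, contradicting the achronality of $K$.

*Suppose $\bar a_{ij}>a_k$.* Then $m>a_k$. Choose $l\in\{k-1,k\}$ with $l\ne i$, and put $\xi=e^{a_lt}\min(1,|t|)$. For $t<-1$,
$$w\,\ell(\xi)=-s^2a_l^2e^{2(a_l-m)t}.$$
So the integral tends to $-\infty$ as $T\to\infty$. By the claim, a point of the trajectory $e^{\lambda t}y+\epsilon e^{a_lt}e_l$ lies in $I^-(y)$. As $t\to-\infty$, the direction of this trajectory tends to $e_l$, which lies in the open cone $G$. Hence $y\in G$, again a contradiction.

Thus $F\subset G$ in the flat model.

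### Step 4. General $h$

The metrics $h(r\,\cdot)$ converge locally uniformly to $I$ as $r\to0$, and compact timelike curves are stable under perturbation. So if $v\ll v'$ in the flat model, $v_N\to v$, $v'_N\to v'$ and $r_N\to0$, then $r_Nv_N\ll r_Nv_N'$ in the local model for large $N$.

By Lemma 2(b), $I^+(x')$ contains a gradient half-line tending to $0$. Its directions accumulate in $E^-$. By Step 1, $I^+(x')$ therefore contains points $re_k$ with $r>0$ arbitrarily small.

Let $z$ be a bounded trajectory on $(-\infty,0]$ ending at $y$. By (5), the curves $z(\tau+\cdot)/|z(\tau)|$ subconverge, as $\tau\to-\infty$, to a bounded trajectory of the flat model. Its endpoint lies in $G$ by Step 3. So $I^-(y)$ also contains points $r'e_k$ with $r'>0$ arbitrarily small.

Taking $r'<r$ gives $x'\ll re_k\ll r'e_k\ll y$. This proves Proposition 4 and completes the proof of Theorem A. ∎

## 5. Infinite particle production: proof of Theorem B

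This section reuses some letters with new meanings.

### 5.1 Admissible two-point functions

Let $\Sigma$ be a regular level set of $f$, with future unit normal $\partial_n$. Put
$$D=(1-\Delta_\Sigma)^{1/2},\qquad\mathcal H_\Sigma=H^{1/2}(\Sigma)\oplus H^{-1/2}(\Sigma).$$
For smooth complex Cauchy data $d=(\psi_0,\psi_1)$, put $\phi(d)=\int_\Sigma(\psi_1\phi-\psi_0\partial_n\phi)$. A two-point function $\Lambda$ defines the quadratic form $\Lambda_\Sigma(d)=\langle\phi(d)^*\phi(d)\rangle$. We compare it with
$$V_\Sigma(d)=\tfrac12\|D^{1/2}\psi_0+iD^{-1/2}\psi_1\|_{L^2}^2 .$$
Call $\Lambda$ *admissible on $\Sigma$* if $\Lambda_\Sigma-V_\Sigma$ extends to a compact form on $\mathcal H_\Sigma$. This means that it is bounded and tends to $0$ on weakly null sequences.

*Hadamard two-point functions are admissible.* There is a Hadamard state whose covariance on $\Sigma$ is a matrix of pseudodifferential operators with the same principal symbols as $V_\Sigma$ [GW, GOW]. Any two Hadamard two-point functions differ by a smooth kernel [Ra].

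*Admissibility propagates through slabs without critical points.* The evolution there is an isomorphism of the spaces $\mathcal H_\Sigma$ and preserves the Hadamard property.

*Finite particle number implies admissibility.* Relative to a Hadamard Fock vacuum, write $\phi(d)=a^*(Kd)+a(K\bar d)$, where $\|Kd\|^2$ is the vacuum covariance. Finite expected particle number means that the form $e\mapsto\langle a^*(e)a(e)\rangle$ is trace class. Then $\Lambda_\Sigma$ is bounded. On a weakly null sequence the annihilation terms tend to zero, and the commutation relations give $\Lambda_\Sigma(d_N)=\|Kd_N\|^2+o(1)$.

*Finite energy in an ultrastatic region implies admissibility.* The nonzero frequencies are bounded below, so the previous argument applies to those modes. The zero modes contribute terms of finite rank.

Theorem B therefore follows from the next statement, where $\Sigma_\mp$ are level sets just before and just after $o$.

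**Proposition 6.** *Under the geometric hypotheses of Theorem B, no two-point function is admissible on both $\Sigma_-$ and $\Sigma_+$.*

We suppose that $\Lambda$ is admissible on both and derive a contradiction. As in the theory of the Hawking effect, we detect frequency mixing by continuing modes analytically around a horizon.

### 5.2 The reduced equation

Put $\beta=\sqrt{\zeta-1}$ and
$$t=\tfrac\beta2(|y|^2-|x|^2),\qquad\rho=|x||y|,\qquad R=\tfrac12(|x|^2+|y|^2)=\sqrt{\rho^2+t^2/\beta^2}.$$
With polar angles $\varphi_1,\varphi_2$ in the two planes,
$$g=-dt^2+d\rho^2+2R\,\big(|x|^2d\varphi_1^2+|y|^2d\varphi_2^2\big).$$
For functions of $(t,\rho)$, the wave equation is
$$\partial_t(R\rho\,\partial_t\psi)=\partial_\rho(R\rho\,\partial_\rho\psi). \tag{10}$$
Dilations multiply $g$ by a constant. So we may assume that the chart contains $\{|t|\le2,\ \rho\le7\}$, that $t=0$ is the only critical level with $|t|\le2$, and that $\Sigma_\pm=\{t=\pm1\}$.

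Smooth data at $t=0$ that depend only on $\rho$ and are compactly supported in $0<\rho\le4$ give a smooth solution $\psi$ for $|t|<2$. This solution vanishes near $o$. Let $d_\pm$ be its Cauchy data on $\Sigma_\pm$. Let $\Gamma\subset\mathcal H_{\Sigma_-}\oplus\mathcal H_{\Sigma_+}$ be the closure of the space of all these pairs.

Since $\psi$ vanishes near the critical points, Green's identity gives $\phi(d_-)=\phi(d_+)$. By boundedness,
$$\Lambda_{\Sigma_-}(d_-)=\Lambda_{\Sigma_+}(d_+)\qquad\text{for all }(d_-,d_+)\in\Gamma. \tag{11}$$

### 5.3 Homogeneous solutions

Let $\chi$ be smooth, equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. For $\alpha\in\mathbb C^2$ and $\lambda\in\mathbb C$, consider the data
$$(\psi,\partial_t\psi)|_{t=0}=\chi(\rho)\,(\alpha_0\rho^{\lambda-1},\ \alpha_1\rho^{\lambda-2}). \tag{12}$$
In the region $\rho>|t|$ they determine a smooth solution, entire in $\lambda$. Multiplying (12) by $1-\chi(\rho/\epsilon)$ gives solutions $\psi^\epsilon$ of the type used to define $\Gamma$.

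The energy $E=\int(|\psi_t|^2+|\psi_\rho|^2)R\rho\,d\rho$ satisfies
$$E'=\int(|\psi_\rho|^2-|\psi_t|^2)\,\partial_tR\,\rho\,d\rho,\qquad|\partial_tR|\le1/\beta .$$
If the data are supported in $\rho\ge\epsilon$, then $R\ge C^{-1}(|t|+\epsilon)$ on the support of the solution. Gronwall's inequality gives $E(t)\le C\epsilon^{-C}E(0)$ for $|t|\le2$, with $C$ depending only on $\beta$.

For $\epsilon/2\le\epsilon'\le\epsilon$, the difference $\psi^\epsilon-\psi^{\epsilon'}$ has initial energy $O(\epsilon^{2\operatorname{Re}\lambda-1})$. So for large $\operatorname{Re}\lambda$, the $\psi^\epsilon$ converge in energy, as $\epsilon\to0$, to a solution $\psi$ whose data lie in $\Gamma$.

By scaling and finite propagation speed, in the region $\rho+|t|<3$ we have
$$\psi=\rho^{\lambda-1}U(\tau),\qquad\tau=t/\rho,\qquad (U(0),U'(0))=\alpha .$$
Equation (10) becomes
$$(1-\tau^2)\Big(U''+\frac{\tau}{\tau^2+\beta^2}U'\Big)+2(\lambda-1)\tau U'-(\lambda-1)\Big(\lambda-\frac{\tau^2}{\tau^2+\beta^2}\Big)U=0. \tag{13}$$
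This equation is Fuchsian and invariant under $\tau\mapsto-\tau$. Its singular points are as follows.

* At $\tau=\pm1$ the exponents are $0$ and $\lambda$. For $\lambda\notin\mathbb Z$, a basis on either side is $H_0$ and $|\tau\mp1|^\lambda H_1$, where $H_0,H_1$ are holomorphic and equal to $1$ at the singular point.
* At $\tau=\pm i\beta$ the exponents are $0$ and $\frac12$.
* At $\infty$ there is a solution $U_\infty=\tau^{\lambda-1}\Theta(\tau^{-2})$, where $\Theta$ is holomorphic, entire in $\lambda$, and $\Theta(0)=1$. The second solution has a logarithm.

Finite energy excludes the logarithm at $\rho=0$ and makes $U$ continuous at $\pm1$. So for non-integer $\lambda$ with large real part, $U$ is *matched* in the following sense:

* on each of $\tau<-1$ and $\tau>1$, it is a multiple of $U_\infty$;
* at each of $\pm1$, its coefficient of $H_0$ is the same on both sides.

Let $p(\lambda)$ be the coefficient of $H_0$ in $U_\infty$ at $\tau=1$. It is holomorphic on $\mathbb C\setminus\mathbb Z$. It is not identically zero, because for large $\operatorname{Re}\lambda$ a matched solution exists for every $\alpha$. Hence on
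$$\Omega=\{\lambda\notin\mathbb Z:\ p(\lambda)\ne0\}$$
each $\alpha$ determines a unique matched solution, holomorphic in $\lambda$.

Glue $\rho^{\lambda-1}U$ to the smooth solution in $\rho>|t|$, and let $d_\pm(\lambda)$ be the resulting Cauchy data on $\Sigma_\pm$. They are smooth away from $\rho=1$. Near $\rho=1$ on $\Sigma_\pm$, put $\xi=t\mp\rho$. There the solution has the form
$$\text{smooth}+\rho^{-1}H_1(\tau)\big[b_\pm(\lambda)(\xi-i0)^\lambda+b'_\pm(\lambda)(\xi+i0)^\lambda\big], \tag{14}$$
with coefficients holomorphic on $\Omega$.

The distribution $(\xi\pm i0)^\lambda$ is a nonzero constant times $\int_0^\infty e^{\pm ik\xi}k^{-\lambda-1}dk$, regularized at $k=0$. So $d_\pm(\lambda)$ is holomorphic with values in $\mathcal H_{\Sigma_\pm}$ on the connected set $\Omega\cap\{\operatorname{Re}\lambda>0\}$. Since $\Gamma$ is a closed subspace, the identity theorem gives
$$(d_-(\lambda),d_+(\lambda))\in\Gamma\qquad\text{for all }\lambda\in\Omega\text{ with }\operatorname{Re}\lambda>0. \tag{15}$$

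### 5.4 Admissibility forbids frequency mixing

Fix a real $\eta$ with $i\eta\in\Omega$. Let $\lambda=\delta+i\eta$ and let $\delta\downarrow0$. Since
$$\int_1^\infty k\,|k^{-\lambda-1}|^2\,dk=\frac1{2\delta},$$
the data $\sqrt\delta\,d_\pm(\lambda)$ are bounded in $\mathcal H_{\Sigma_\pm}$. They tend to $0$ as distributions, so they tend to $0$ weakly. By (11), (15) and admissibility,
$$\delta\,V_{\Sigma_+}(d_+(\lambda))-\delta\,V_{\Sigma_-}(d_-(\lambda))\to0 .$$

On functions of $\rho$ supported near $\rho=1$, the operator $D$ agrees with $|\partial_\rho|$ up to order zero. For $k>0$, the operator $|\partial_\rho|+i\partial_t$ annihilates $e^{ik\xi}$ and multiplies $e^{-ik\xi}$ by $2k$.

So by (14), $D\psi_0+i\psi_1$ equals a localization of $2b_\pm|\partial_\rho|(\xi-i0)^\lambda$, up to a term bounded in $H^{-1/2}$ as $\delta\to0$. The squared $H^{-1/2}$ norm of the main term is comparable to $|b_\pm|^2/\delta$. Therefore $\delta V_{\Sigma_\pm}(d_\pm)\to0$ if and only if $b_\pm(i\eta)=0$.

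We conclude that, for every matched solution at $\lambda=i\eta$,
$$b_-=0\quad\Longrightarrow\quad b_+=0. \tag{16}$$

### 5.5 The frequencies do mix

Let $\lambda=i\eta$. The condition $b_\pm=0$ says that the solutions on the two sides of $\tau=\pm1$ are analytic continuations of each other through the upper half-plane.

Continue $U_\infty$ from $\tau<-1$ to $(-1,1)$ through the upper half-plane, and let $\alpha$ be its data at $0$. The corresponding matched solution has $b_-=0$. By (16), continuing it above $\tau=1$ gives a multiple of $U_\infty$ on $\tau>1$.

Close this path by a large semicircle in the upper half-plane. The resulting loop winds once around $i\beta$ and encloses no other singular point. So $U_\infty$ is an eigenvector of the monodromy at $i\beta$, whose eigenvalues are $1$ and $-1$. Continued down the imaginary axis to $i\beta$, it must therefore be

(i) holomorphic at $i\beta$, or

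(ii) $(\tau-i\beta)^{1/2}$ times a holomorphic function.

We show that neither is possible. Put $t=i\varrho\cos\vartheta$ and $\rho=\varrho\sin\vartheta$ for $0<\vartheta<\vartheta_0$, where $\cot\vartheta_0=\beta$. Up to a constant factor,
$$\rho^{\lambda-1}U_\infty=\varrho^{\lambda-1}Y(\vartheta),$$
with $Y$ smooth at $0$ and $Y(0)=1$. Equation (10) becomes
$$(aY')'=(1-\lambda^2)\,aY=(1+\eta^2)\,aY,\qquad a(\vartheta)=\sin\vartheta\,\sqrt{\cos^2\vartheta-\beta^2\sin^2\vartheta}.$$

The normalized regular solution is unique, so $Y$ is real. Since $aY'$ vanishes at $0$, the equation shows that $Y\ge1$ and that $aY'$ is positive and increasing on $(0,\vartheta_0)$.

But as $\vartheta\to\vartheta_0$, case (i) forces $aY'\to0$ and case (ii) forces $Y\to0$. This contradiction proves Proposition 6, and with it Theorem B. ∎
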